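\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\mot}{{\mathsf M}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\A}{{\mathbb A}}
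\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[The diagonal of desingularized moduli spaces]{An \'etale decomposition
of the diagonal for desingularized moduli spaces of vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\wM$ be a desingularization of the moduli space of semistable vector
bundles, of any rank and any fixed determinant, on a curve of genus at least two
over an algebraically closed field of characteristic zero. We prove that over
every extension field, all zero-cycles of degree zero on $\wM$ vanish in
integral \'etale motivic cohomology. This extends the vanishing of the Brauer
group of $\wM$ to all degrees: every cohomology class of positive degree with
finite coefficients vanishes at the generic point. Over $\C$ we also prove that
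the integral cohomology of $\wM$ is torsion-free modulo classes of coniveau two.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected projective curve $C$ of genus $g\geq 2$ over an
algebraically closed field $k$ of characteristic zero, a line bundle $\sL$ of
degree $d$ on $C$, and an integer $r\geq 2$. Put $n=\gcd(r,d)$. The semistable
bundles of rank $r$ and determinant $\sL$ have a projective moduli space
$M=M_C(r,\sL)$, which is unirational. King and Schofield showed that it is
rational when $n=1$ \cite{KS}.

On a stably rational smooth proper variety, the generic point is rationally
equivalent to a constant point. This decomposition of the diagonal forces many
invariants to vanish, the Brauer group being the best known of them. Biswas,
Hogadi and Holla proved that the Brauer group of a desingularization of $M$
vanishes for every $n$ \cite{BHH}. We show that the decomposition of the diagonal
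itself holds, with integer coefficients, once Chow groups are replaced by their
\'etale counterparts.

For a smooth variety $Y$, let $H^q_\et(Y,\Z(w))$ be the \'etale motivic, or
Lichtenbaum, cohomology of $Y$ (see \cite{MVW}, \cite{CD}, \cite{RS}). Thus
$H^3_\et(Y,\Z(1))=\Br(Y)$ and $H^q_\et(Y,\Z/s(w))=H^q_\et(Y,\mu_s^{\otimes w})$,
and there is a cycle map $\CH^w(Y)\to H^{2w}_\et(Y,\Z(w))$.

\begin{thm}\label{mainthm}
Let $\wM$ be any desingularization of $M_C(r,\sL)$, and let $m$ be its
dimension. For every field extension $F/k$, the cycle map
$$
\CH_0(\wM_F)\,\longrightarrow\, H^{2m}_\et(\wM_F,\Z(m))
$$
vanishes on the zero-cycles of degree zero. Equivalently, given $x_0\in\wM(k)$,
there is a dense open subset $U\subset\wM$ such that the diagonal and
$\wM\times x_0$ have the same class in $H^{2m}_\et(U\times\wM,\Z(m))$.
\end{thm}

\begin{cor}\label{cor}
Let $A$ be $\Z$ or $\Z/s$. For every field extension $F/k$ and all $q,w\geq0$,
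the image of $H^q_\et(\wM_F,A(w))$ in $H^q_\et(F(\wM),A(w))$ consists of classes
coming from $F$. In particular, for $q>0$ every class in $H^q_\et(\wM,\Z/s)$
vanishes on a dense open subset.
\end{cor}

For a smooth complex variety $Y$, let $N^2H^q(Y,\Z)$ be the group of singular
cohomology classes that vanish outside some Zariski closed subset of codimension
at least two. Our method also gives the following.

\begin{thm}\label{betti}
If $k=\C$, then $H^q(\wM,\Z)/N^2H^q(\wM,\Z)$ is torsion-free for every $q$.
\end{thm}

The theorem of \cite{BHH} is the case $F=k$, $A=\Z$, $(q,w)=(3,1)$ of Corollary
\ref{cor}; over $\C$ it is also the case $q=3$ of Theorem \ref{betti}. The higher
cases do not follow formally from it. For instance, $H^4_\et(Y,\Z(2))$ maps onto
the third unramified cohomology of $Y$ with coefficients in $\Q/\Z(2)$
\cite{Kah}. So the conclusion of Theorem \ref{mainthm} fails for the unirational
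varieties with trivial Brauer group found in \cite{CTO}. For such varieties on
which the last assertion of Corollary \ref{cor} fails in a higher degree, see
\cite[Theorem 1.2]{Er}. On the other hand, Theorem \ref{mainthm} is weaker than a
decomposition of the diagonal in the Chow group. We do not decide whether that
exists, nor whether all the unramified cohomology of $\wM$ vanishes.

Here is an outline of the proof. The difference between the generic point and a
constant point is killed by $n$. It therefore has a secondary invariant, which
takes integral classes of degree $q$ to Galois cohomology classes of degree
$q-1$, and which kills classes of coniveau two. We compute this invariant on the
rigidified stack of all bundles of rank $n$ with trivial determinant. The main
point is that every integral class of degree at least four on that stack has
coniveau two (Proposition \ref{key}). To prove this, we pull back to the
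tautological $\G_m$--gerbe, whose cohomology is generated by Chern classes, and
find the relations these satisfy outside codimension two. Degrees two and three
are treated separately.

In rank two the vanishing of the Brauer group goes back to Nitsure \cite{Ni} and
Balaji \cite{Ba}. For generic matrices, Saltman proved that unramified cohomology
vanishes in degrees two and three \cite{Sa1}, \cite{Sa2}, and the argument of
\cite{BHH} was recently adapted to quiver moduli in \cite{BPT}. Our results hold
for these varieties too (Remark \ref{quiver}). From \cite{BHH} we take the idea of
testing classes at polystable points of the rigidified stack. The torsion-freeness
of generic integral cohomology, on which we rely throughout, comes from \cite{BS}
and \cite{CTV}. The relation between unramified cohomology and the torsion in
$H^q/N^2$ is studied in \cite{Ma}. Integrality of twisted Chern classes for a
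topologically trivial Brauer class is used for the period-index problem in
\cite{Ho}.

\section{The moduli stack}\label{se2}

Unless stated otherwise, from now on $k=\C$ and $n\geq2$. Varieties are
irreducible, and cohomology without a subscript is singular cohomology
(equivariant cohomology, for a quotient stack). We collect the notation and the
known results that we need.

\begin{enumerate}
\item For a function field $F/\C$ put $H^q(F,A)=\varinjlim H^q(U,A)$, where $U$
runs over the dense open subsets of a model of $F$. For torsion $A$ this is Galois
cohomology. As a consequence of the norm residue theorem, \emph{the groups
$H^q(F,\Z)$ are torsion-free} \cite[Th\'eor\`eme 3.1]{CTV}. Hence
$H^q(F,\Q/\Z)=H^q(F,\Z)\otimes\Q/\Z$.

\item Let $\mot(Y)$ be the Voevodsky motive of a smooth variety $Y$, in the
Nisnevich topology \cite{MVW}. The Suslin homology of $Y_F$ is
$$
H_i(Y_F,A)\,=\,\varinjlim \Hom(\mot(U)[i],\mot(Y)\otimes A)\, .
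$$
By Betti realization \cite{Le}, an element $\tau$ of this group gives
homomorphisms
$$
\tau^*\,:\,H^q(Y,\Z)\,\longrightarrow\, H^{q-i}(F,A)\, .
$$
We write $\partial:H_1(Y_F,\Q/\Z)\to H_0(Y_F,\Z)$ for the connecting map. If $X$
is smooth and proper of dimension $m$, duality gives
\begin{equation}\label{dual}
\Hom(\mot(Y)[i],\mot(X)\otimes A)\,=\,H^{2m-i}(Y\times X,A(m))\, ,
\end{equation}
with motivic cohomology on the right. In particular $H_0(X_F,\Z)=\CH_0(X_F)$.

If $Z\subset Y$ is closed of codimension at least $c$, then
\begin{equation}\label{conn}
H_i((Y\setminus Z)_F,A)\,\longrightarrow\, H_i(Y_F,A)
\end{equation}
is bijective for $i\leq c-2$ and surjective for $i=c-1$. Indeed, by the Gysin
triangles the cone is built from motives $\mot(Z')(c')[2c']$, with $Z'$ smooth and
$c'\geq c$, and these have no homology below degree $c'$.

\item Let $\sM$ be the stack of \emph{all} vector bundles of rank $n$ on $C$ with
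trivial determinant, that is, the fibre over $0$ of the determinant map to the
Picard scheme. It is smooth and connected. Let $\sM\to\sN$ be the $\G_m$--gerbe
obtained by rigidifying the scalars. A vector bundle on a $\G_m$--gerbe is called
\emph{twisted} if it has weight one.

Fix a point $o\in C$ and put $C'=C\setminus\{o\}$, so that
$H_1(C',\Z)=H_1(C,\Z)$. Let $\sE$ be the universal bundle on $\sM\times C$, and
put $V=\sE\vert_{\sM\times o}$. Then $\det\sE$ is the pullback of $\det V$. Let
$\zeta$ be the derived direct image on $\sM$ of $\sE((g-1)o)$. On any open
substack of finite type, its class is a difference of two twisted bundles of the
same rank. Put
$$
\theta\,=\,c_1(\zeta)\,\in\,H^2(\sM,\Z)\, ,\qquad
t\,=\,c_1(V)/n\,\in\, H^2(\sM,\Q)\, .
$$

\item \emph{The ring $H^*(\sM,\Z)$ is generated by the classes $c_i(V)$,
$c_i(\zeta)$ and the slant products $c_i(\sE)/\gamma$, for
$\gamma\in H_1(C,\Z)$. Moreover $H^1(\sM,\Z)=0$, the classes $c_1(V)$ and
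$\theta$ form a basis of $H^2(\sM,\Z)$, and $\gamma\mapsto c_2(\sE)/\gamma$ is an
isomorphism onto $H^3(\sM,\Z)$.}

This is the fixed determinant form of the computation of Atiyah and Bott
\cite[Section 2]{AB}. Up to homotopy, $\sM$ fibres over $BU(n)$ with fibre the
space of based maps $C\to BSU(n)$, and that space fibres over $SU(n)^{2g}$ with
fibre $\Omega SU(n)$. The classes $c_i(V)$, $c_i(\sE)/\gamma$ and $c_i(\zeta)$
generate the torsion-free cohomology rings of $BU(n)$, $SU(n)^{2g}$ and
$\Omega SU(n)$ respectively, so the Leray--Hirsch theorem applies.

\item Put $e=2g$, and let $\Pi$ be the projective space of nonsplit extensions
$$
0\,\longrightarrow\,\sO_C(-eo)^{\oplus(n-1)}\,\longrightarrow\, E
\,\longrightarrow\,\sO_C((n-1)eo)\,\longrightarrow\,0\, .
$$
The universal extension, in which the subbundle is tensored with $\sO_\Pi(1)$,
defines a morphism $\Pi\to\sM$. It pulls $\theta$ back to $-(n-1)e$ times the
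hyperplane class. Over any field $F\supset\C$, every semistable $E\in\sM(F)$ comes
from $\Pi(F)$: the bundle $E(eo)$ is globally generated, so $n-1$ general sections
of it are everywhere independent.

\item We replace $\sN$ by an affine variety. Fix an integer $c\geq4$. By the
Harder--Narasimhan stratification, there is an open substack $\sN'\subset\sN$ of
finite type, with complement of codimension at least $c$, which contains the
semistable locus and the image of $\Pi$. It is the quotient of a smooth subscheme
of a Quot scheme by a projective linear group. As in \cite{EG}, some vector bundle
over $\sN'$ becomes a quasi-projective variety after removing a closed subset of
codimension at least $c$ in each fibre. By Jouanolou's device, some affine space
bundle $P$ over this variety is affine. We allow $P$ to be replaced by the total
space of any vector bundle over it. Let
$$
\pi\,:\,\sP\,=\,P\times_\sN\sM\,\longrightarrow\, P
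$$
be the induced gerbe. Then $H^q(\sN,\Z)=H^q(P,\Z)$ and $H^q(\sM,\Z)=H^q(\sP,\Z)$
for $q\leq 2c-2$. A point of $P$ is called semistable if its image in $\sN$ is.

For a smooth variety $Y$ over $\sN'$ put $Y_P=Y\times_\sN P$. The projection
$Y_P\to Y$ is a composition of affine space bundles and of an open immersion with
complement of codimension at least $c$. So it induces isomorphisms on cohomology
in degrees at most $2c-2$, and on Suslin homology in degrees $0$ and $1$.
\end{enumerate}

The first lemma contains the topological form of the computation of the Brauer
group of the stable locus in \cite{BBGN}.

\begin{lem}\label{low}
We have $H^1(P,\Z)=0$ and $H^2(P,\Z)=\Z\theta$. There is an exact sequence
$$
0\,\longrightarrow\,(\Z/n)\,\alpha\,\longrightarrow\, H^3(P,\Z)\,
\stackrel{\pi^*}{\longrightarrow}\,H^3(\sP,\Z)\,\longrightarrow\,0\, ,
$$
where $\alpha$ is the topological class of the gerbe $\pi$.
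\end{lem}

\begin{proof}
The Leray spectral sequence of $\pi$, whose fibre is $B\G_m$, gives
$H^1(P,\Z)=H^1(\sP,\Z)=0$ and then an exact sequence
$$
0\to H^2(P,\Z)\to H^2(\sP,\Z)\to\Z\to H^3(P,\Z)\to H^3(\sP,\Z)\to 0\, .
$$
The map to $\Z$ is restriction to a fibre. It sends $c_1(V)$ to $n$ and $\theta$
to $0$, and the image of $1\in\Z$ is $\alpha$.
\end{proof}

If $F$ is the function field of a subvariety of $P$, we define $H^*(\sP_F,A)$ as a
limit over the dense open subsets of that subvariety.

\begin{lem}\label{generic}
Let $F$ be the function field of a subvariety of $P$.
\begin{enumerate}
\item[(i)] There is a class $h\in H^2(\sP_F,\Z)$ such that
$H^*(\sP_F,\Z)=H^*(F,\Z)[h]$, and $t=h+B/n$ with $B\in H^2(F,\Z)$. In particular
$H^*(\sP_F,\Z)$ is torsion-free.
\item[(ii)] The classes $c_i(\sE)/\gamma$ vanish in $H^*(\sP_F,\Z)$.
\item[(iii)] If $F=\C(P)$ and $s$ is an integer with $sB\in nH^2(F,\Z)$, then $n$
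divides $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The torsion class $\alpha$ vanishes in $H^3(F,\Z)$ by (1). So over a dense open
subset, the generator of the cohomology of the fibre extends to a class $h$. Now
(i) follows from the Leray--Hirsch theorem.

By torsion-freeness and transfer, (ii) can be checked after a finite extension of
$F$, so we may assume that there is a twisted line bundle $L$ on $\sP_F$. Then
$\sE=L\boxtimes E$ for a vector bundle $E$ on $C_F$ with trivial determinant. Such
a bundle is trivial on the affine curve $C'_F$. This gives (ii).

Suppose that $sB=nB'$, and put $y=sh+B'$. Then $ny=sc_1(V)$ extends to $\sP$. The
residues of $y$ along divisors of $P$ lie in integral $H^1$ groups, which are
torsion-free, so they vanish. Hence $y$ extends outside codimension two, and
therefore to $\sP$. It has degree $s$ on the fibres, so $n$ divides $s$ by the
proof of Lemma \ref{low}.
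\end{proof}

The use of extensions in the next lemma is classical; compare the proof in
\cite{HY} that $\sM$ is $\A^1$--connected.

\begin{lem}\label{ntors}
Let $F/\C$ be a function field, and let $\xi\in P(F)$ and $\xi_0\in P(\C)$ be
semistable. Then $n(\xi-\xi_0)=0$ in $H_0(P_F,\Z)$. Consequently, if $Z\subset P$
is closed of codimension at least two, the restriction
$H^q(P\setminus Z,\Q)\to H^q(\C(P),\Q)$ is zero for $q>0$.
\end{lem}

\begin{proof}
The fibre of $\sE nd(V)$ at $\xi$ is a central simple algebra of degree $n$, so it
is split by an extension $F'/F$ of degree dividing $n$. Over $F'$, the image of
$\xi$ in $\sN$ lifts to $\sM$, and hence to $\Pi$ by (5). Thus $[F':F]\,\xi$ is
the image of a zero-cycle on $(\Pi_P)_F$. The point $\xi_0$ also lifts to $\Pi_P$.
Since $H_0((\Pi_P)_F,\Z)=\Z$, the first assertion follows.

Now take for $\xi$ the generic point of $P$, and choose $\xi_0\notin Z$. By
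\eqref{conn} the relation $n(\xi-\xi_0)=0$ holds on $P\setminus Z$. Its Betti
realization gives the second assertion.
\end{proof}

\begin{lem}\label{bock}
Let $Y$ be a smooth variety. If $y\in H^{q-1}(Y,\Q/\Z)$ vanishes at the generic
point, then its Bockstein $\beta y$ lies in $N^2H^q(Y,\Z)$.
\end{lem}

\begin{proof}
After removing a closed subset of codimension at least two, $y=\iota_*y'$ for a
smooth divisor $\iota:D\to Y$. Then $\beta y=\iota_*\beta y'$. The class
$\beta y'$ is torsion, so by (1) it vanishes on a dense open subset of $D$.
\end{proof}

\section{Twisted Chern classes outside codimension two}\label{se3}

Let $S$ be a smooth quasi-affine variety, and let $\sS\to S$ be a $\G_m$--gerbe
carrying a nonzero twisted bundle, so that $\sS$ is a quotient stack. Call a class
in $H^*(\sS,\Z)$ \emph{negligible} if it vanishes over the complement of a closed
subset of $S$ of codimension at least two. The negligible classes form an ideal,
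and we write $\equiv$ for congruence modulo this ideal. A variety over $S$ is
always given the pulled back gerbe. Direct image under a finite surjective map of
smooth varieties preserves negligible classes.

Every vector bundle on $S$ is globally generated. So a general section of it meets
a given closed subset of the total space in the expected codimension, and is
transverse to a given smooth subvariety. In particular, \emph{a class is
negligible as soon as its pullback to the total space of a vector bundle is
negligible}.

If $Q$ is a homogeneous polynomial with integer coefficients in the Chern classes
of some twisted bundles, let $|Q|$ be the integer obtained by setting all the Chern
roots equal to $1$. Chern roots are given degree one.

\begin{lem}\label{divisor}
Let $\omega=[W']-[W]$, where $W$ and $W'$ are twisted bundles of the same rank,
and let $i\geq1$.
\begin{enumerate}
\item[(i)] If $\omega$ is defined over $S$, and $Q$ is as above, of degree $j$,
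then
$$Q\cdot c_i(\omega)\,\equiv\,(-1)^j\,|Q|\,c_{i+j}(\omega)\, .$$
\item[(ii)] If $f:T\to S$ is finite and surjective with $T$ smooth, and $\omega$
is defined over $T$, then $f_*c_i(\omega)\equiv c_i(f_*\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bundle $\sH om(W,W')$ descends to $S$. Choose a section $\varphi$
transverse to the rank stratification. Outside codimension two, the cokernel of
$\varphi$ is a twisted line bundle $L$ over a smooth divisor $\iota:D\to S$. Put
$\lambda=c_1(L)$. Riemann--Roch without denominators \cite[Theorem 15.3]{Fu},
applied to the approximations of $\sS$ by varieties, gives
\begin{equation}\label{rr}
c_i(\omega)\,=\,c_i(\iota_*L)\,=\,\iota_*\big((\iota^*[D]-\lambda)^{i-1}\big)
\,\equiv\,\iota_*\big((-\lambda)^{i-1}\big)\, .
\end{equation}
Over a dense open subset of $D$, each twisted bundle is a direct sum of copies of
$L$, so $Q$ restricts there to $|Q|\lambda^j$. Now (i) follows from the projection
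formula.

(ii) The map $f$ is flat. We may make the base change to the total space of
$f_*\sH om(W,W')$. There is then a tautological map $\varphi:W\to W'$. It is
transverse to the rank stratification, because
$f^*f_*\sH om(W,W')\to\sH om(W,W')$ is surjective. Its degeneracy divisor $D$ is
irreducible and dominates the original base. Over a general point of the original
base, the new base is a product of $\deg f$ spaces of matrices, and at a general
point of $f(D)$ exactly one of the matrices is singular. So $D\to f(D)$ is
birational. Outside codimension two, $f\circ\iota$ therefore embeds $D$ as a
smooth divisor, and $f_*\omega=[(f\circ\iota)_*L]$. Apply \eqref{rr} to $\iota$
and to $f\circ\iota$.
\end{proof}

Let $\Lambda_n=\Z[x_1,\ldots,x_n]^{S_n}$. For $Q\in\Lambda_n$ and a bundle $W$ of
rank $n$, let $Q(W)$ be the value of $Q$ on the Chern roots of $W$. The next lemma
is an analogue, in codimension one, of Karpenko's torsion-freeness results for
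generic Severi--Brauer varieties (see \cite{Kar}).

\begin{lem}\label{symm}
Let $W$ be a twisted bundle over $S$ of any rank $n\geq1$. If $Q\in\Lambda_n$ is
homogeneous and $|Q|=0$, then $Q(W)$ is negligible.
\end{lem}

\begin{proof}
We use induction on $n$, for all $S$ at once. If $n=1$ or $\deg Q=0$, then $Q=0$.
So let $n\geq2$ and $i=\deg Q\geq1$. It is enough to show, for each prime $p$, that
$sQ(W)$ is negligible for some $s$ prime to $p$.

If $n$ is a power of $p$, put $a=n/p$. Otherwise let $a$ be the largest power of
$p$ dividing $n$. In both cases $a$ is a proper divisor of $n$. Put
$H=S_a\times S_{n-a}$, and let
$$
\Tr\,:\,\Lambda_a\otimes\Lambda_{n-a}\,\longrightarrow\,\Lambda_n
$$
be the sum over $S_n/H$. Note that $|\Tr\,Q'|=\binom na|Q'|$.

We claim that $Q$ is in the image of $\Tr$ after localizing at $p$. If $n$ is not
a power of $p$, this holds because $\binom na$ is prime to $p$. Let $n$ be a power
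of $p$, and consider a monomial which is not a power of $x_1\cdots x_n$. Its
stabilizer $G\subset S_n$ is not transitive, so the orbits of a Sylow
$p$--subgroup of $G$ have sizes dividing $a$. Taking them in decreasing order of
size, we find a union of orbits with exactly $a$ elements. After permuting the
variables, the Sylow subgroup thus lies in $H$. The trace of the $H$--orbit sum of
the monomial is $[G:G\cap H]$ times its $S_n$--orbit sum, and this index is prime
to $p$. This proves the claim if $n\nmid i$. If $n\mid i$, it gives
$$
Q\,=\,b\,(x_1\cdots x_n)^{i/n}+\Tr\,Q''
$$
with coefficients in $\Z_{(p)}$. Since $|Q|=0$, we have $b=-\binom na|Q''|$, so the
first term is a trace too. The claim follows. Replacing $Q$ by a prime-to-$p$
multiple, we may assume that $Q=\Tr\,Q'$ with $Q'$ integral and homogeneous. Then
$|Q'|=0$.

Let $S_1$ be the total space of $\sE nd(W)$ over $S$. Let $Gr\to S$ be the twisted
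Grassmann bundle of $a$--planes in $W$, with tautological subbundle $W_1$ and
quotient $W_2$. Let $T\subset S_1\times_SGr$ parametrize an endomorphism together
with an $a$--plane that it preserves. This is a vector bundle over $Gr$, and it is
the zero locus of a transverse section of the relative tangent bundle
$\sH om(W_1,W_2)$ of $Gr$. The projection $f:T\to S_1$ is proper and generically
finite of degree $\binom na$. In the fixed point formula on the Grassmannian, in
cohomology or in $K$--theory, the class of $T$ cancels the denominators. Therefore
$$
f_*\,Q'(W_1,W_2)\,=\,Q(W)\, ,
$$
$$
Rf_*[W_1]\,=\,\binom{n-1}{a-1}[W]\, ,\qquad Rf_*[W_2]\,=\,\binom{n-1}{a}[W]\, .
$$
(These identities are pulled back from $H^*(B\GL_n,\Z)$ and from the
representation ring of $\GL_n$, where they can be checked on a maximal torus.) It
follows that the class
$$
\omega\,=\,[W_2]-(n/a-1)[W_1]\, ,
$$
which has rank zero, satisfies $Rf_*\omega=0$.

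Remove a closed subset of codimension at least two from $S_1$, so that $f$ becomes
finite and $T$ quasi-affine. Substituting $c(W_2)=c(W_1)^{n/a-1}c(\omega)$ and
using Lemma \ref{divisor}(i), we get
$$
Q'(W_1,W_2)\,\equiv\, Q_1(W_1)+\mu\, c_i(\omega)\, ,
$$
where $\mu\in\Z$, and $Q_1\in\Lambda_a$ satisfies $|Q_1|=|Q'|=0$. By induction
$Q_1(W_1)$ is negligible. Lemma \ref{divisor}(ii) now gives
$Q(W)\equiv\mu\,c_i(f_*\omega)=0$ over $S_1$. Hence $Q(W)$ is negligible over $S$.
\end{proof}

\begin{lem}\label{values}
For $i\geq1$, the integers $|Q|$, with $Q\in\Lambda_n$ homogeneous of degree $i$,
form the ideal generated by $\delta_i=n/\gcd(n,i)$.
\end{lem}

\begin{proof}
Euler's identity and symmetry give
\begin{equation}\label{euler}
i\,|Q|\,=\,n\,\frac{\partial Q}{\partial x_1}(1,\ldots,1)\, ,
\end{equation}
so $\delta_i$ divides $|Q|$. Given a prime $p$, let $a$ be the largest power of
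$p$ dividing $\gcd(n,i)$. The $a$--th elementary symmetric function of the
$x_j^{i/a}$ has value $\binom na=\frac na\binom{n-1}{a-1}$. The last binomial
coefficient is prime to $p$, so this value has the same $p$--adic valuation as
$\delta_i$.
\end{proof}

Fix $\rho_i\in\Lambda_n$ of degree $i$ with $|\rho_i|=\delta_i$. We return to the
gerbe $\pi:\sP\to P$ of Section \ref{se2}.

\begin{prop}\label{key}
For $4\leq q\leq 2c-2$ we have $H^q(P,\Z)=N^2H^q(P,\Z)$.
\end{prop}

\begin{proof}
Let $x\in H^q(P,\Z)$. We first show that $\pi^*x$ is negligible. For $Z\subset P$
closed of codimension at least two, the Leray--Hirsch theorem gives
\begin{equation}\label{lh}
H^*(\pi^{-1}(P\setminus Z),\Q)\,=\,H^*(P\setminus Z,\Q)[t]\, ,
\end{equation}
and $H^j(P,\Q)$ injects into $H^j(P\setminus Z,\Q)$ for $j\leq3$.

By (4) of Section \ref{se2}, the class $\pi^*x$ is a polynomial in the $c_j(V)$,
the $c_j(\zeta)$ and the odd classes $c_j(\sE)/\gamma$, with $j\geq1$. Let $y$ be
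one of the odd classes, and let $y'$ be either an odd class or some $c_j(\zeta)$.
Then $y'$ vanishes over a dense open subset of $P$, by Lemma \ref{generic}(ii) or
by \eqref{rr}. So outside codimension two it is a direct image from a smooth
divisor. By Lemma \ref{generic}(ii), the class $y$ vanishes over the generic points
of that divisor. The projection formula gives
\begin{equation}\label{prod}
yy'\,\equiv\,0\, .
\end{equation}

\emph{Suppose that $q=2i$, with $i\geq2$.} By \eqref{prod} and Lemmas
\ref{divisor}(i), \ref{symm} and \ref{values}, there are integers $\mu$ and $\nu$
such that
$$
\pi^*x\,\equiv\,\nu\,\rho_i(V)+\mu\,c_i(\zeta)\, .
$$
Restriction to a general fibre of $\pi$ shows that $\nu=0$. By Lemma
\ref{divisor}(i) we then have $n^{i-1}\pi^*x\equiv\pm\mu\,c_1(V)^{i-1}\theta$.
Comparing the coefficients of $t^{i-1}$ in \eqref{lh}, we find that $\mu\theta=0$
in $H^2(P,\Q)$. So $\mu=0$ and $\pi^*x\equiv0$.

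\emph{Suppose that $q=2i+3$, with $i\geq1$.} By \eqref{prod}, the class $\pi^*x$
is congruent to a sum of terms
\begin{equation}\label{odd}
Q(V)\,c_j(\sE)/\gamma\,=\,\big(Q(V)\,(c_j(\sE)-c_j(V))\big)/\gamma\, .
\end{equation}
Over the affine variety $P\times C'$, choose a map $V\to\sE$ transverse to the
rank stratification. It has corank at most one outside codimension four. So after
removing a closed subset of codimension at least two from $P$, its cokernel is a
twisted line bundle $L$ over a smooth divisor $\iota:D\to P\times C'$. As
$\det\sE\cong\det V$, we have $[D]=0$. The bundle $V_0=\iota^*V\otimes L^{-1}$
descends to $D$. Put $\lambda=c_1(L)$ and $\epsilon=c_1(V_0)$.

By the equalities in \eqref{rr}, we have
$c(\sE)-c(V)=c(V)\,\iota_*((1+\lambda)^{-1})$. Hence \eqref{odd} equals
$(\iota_*R)/\gamma$, where $R$ is an integral polynomial of degree $i+1$ in
$\lambda$ and the Chern classes of $V_0$, independent of $\gamma$. A monomial of
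degree at least two in the Chern classes of $V_0$ is the class of an algebraic
cycle on $D$ of dimension at most $\dim P-2$. Removing the closure of its image in
$P$, we see that the terms of $R$ containing such a monomial contribute negligibly.
Thus, modulo negligible classes, $\pi^*x$ is in the image of the homomorphism on
$\Z^2\otimes H_1(C,\Z)$ defined by
$$
(a,b)\otimes\gamma\,\longmapsto\,
\iota_*(a\lambda^{i+1}+b\lambda^i\epsilon)/\gamma\, .
$$
Now $\iota_*\iota^*\rho_{i+1}(V)=[D]\,\rho_{i+1}(V)=0$, while by \eqref{euler},
$$
\iota^*\rho_{i+1}(V)\,=\,\frac{n}{\gcd(n,i+1)}\,\lambda^{i+1}
+\frac{i+1}{\gcd(n,i+1)}\,\lambda^i\epsilon+\cdots\, ,
$$
where the omitted terms contribute negligibly. The two coefficients are coprime, so
the quotient of $\Z^2$ by this vector is $\Z$. The homomorphism therefore factors
through a homomorphism $\kappa$ from $H_1(C,\Z)$ to classes modulo negligible ones.
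Write $\pi^*x\equiv\kappa(\gamma)$. The class $c_1(V)^i\,c_2(\sE)/\gamma$ is of the
form \eqref{odd}, so there is an integer $s$ with
$$
c_1(V)^i\,c_2(\sE)/\gamma\,\equiv\,s\,\kappa(\gamma)\,\equiv\, s\,\pi^*x\, .
$$
By Lemma \ref{low} the class $c_2(\sE)/\gamma$ comes from $H^3(P,\Z)$. Comparing
the coefficients of $t^i$ in \eqref{lh}, we find that it vanishes rationally. So
$\gamma=0$ by (4) of Section \ref{se2}, and again $\pi^*x\equiv0$.

\emph{It remains to descend to $P$.} Choose $Z$ of codimension at least two such
that $\pi^*x$ vanishes over $P\setminus Z$. By \eqref{lh} the restriction of $x$ to
$P\setminus Z$ is torsion, so it is the Bockstein of a class
$y\in H^{q-1}(P\setminus Z,\Q/\Z)$. Put $F=\C(P)$. By Lemma \ref{bock} it suffices
to show that the image $y_F$ of $y$ in $H^{q-1}(F,\Q/\Z)$ is zero.

The Bockstein of $\pi^*y$ vanishes, so $\pi^*y$ is the reduction of an element of
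\eqref{lh}. By Lemma \ref{ntors}, all coefficients of positive degree of this
polynomial in $t$ vanish over $F$. We compute in
$$
H^*(\sP_F,\Q/\Z)\,=\,H^*(F,\Z)[h]\otimes\Q/\Z\, .
$$
If $q$ is even, we get $y_F=0$ at once. If $q=2i+1$, then $i\geq2$, and for some
$b\in\Q$ the class $y_F$ is the reduction of
$$
b\,t^i\,=\,b\,h^i+\frac{bi}{n}\,B\,h^{i-1}+\cdots\, .
$$
Since $y_F$ does not involve $h$, the two coefficients displayed are integral. So
$b\in\Z$, and $n$ divides $bi$ by Lemma \ref{generic}(iii). In other words,
$\delta_i$ divides $b$. But Lemma \ref{symm}, applied to
$n^i\rho_i-\delta_i(x_1+\cdots+x_n)^i$, shows that $\delta_it^i=\rho_i(V)$ over
$F$. So $bt^i$ is an integral class, and $y_F=0$.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{betti}}

Put $X=\wM$ and $K=\C(X)$, and let $\eta\in X(K)$ be the generic point. Since $X$
is unirational, all points $x_0\in X(\C)$ are rationally equivalent. Both theorems
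will be deduced from the following.

\medskip
\textbf{Statement A.}\, \textit{There is an element $\tau\in H_1(X_K,\Q/\Z)$ such
that $\partial\tau=\eta-x_0$, and such that
$\tau^*:H^q(X,\Z)\to H^{q-1}(K,\Q/\Z)$ is zero for every $q$.}
\medskip

If $n=1$, then $X$ is rational \cite{KS}, so $\eta=x_0$ in $\CH_0(X_K)$ and we take
$\tau=0$. For $n\geq2$ the proof has three steps.

\medskip
\noindent
\underline{Step $1$}:\, By \cite[Theorem 1.1]{KS}, the moduli space of stable
bundles of rank $r$ and degree $d$ is birational to the product of an affine space
with the moduli space for rank $n$ and degree zero. On both sides the determinant
is a map to an abelian variety whose fibres are unirational and mutually isomorphic,
so the birational map matches the general fibres. Hence $X$ is birational to
$M_C(n,\sO_C)\times\A^l$ for some $l$.

Choose $P$ as in (6) of Section \ref{se2}, with $c\geq m+4$, and replace it by
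$P\times\A^l$. The stack $\sN$ agrees with $M_C(n,\sO_C)$ over the stable locus,
and every $K$--point of $\sN'$ lifts to $P$. So we obtain
\begin{equation}\label{star}
\begin{gathered}
\text{a rational map $\phi:P\dashrightarrow X$, and a semistable point
$\xi\in P(K)$}\\
\text{in its domain of definition, with $\phi(\xi)=\eta$.}
\end{gathered}
\end{equation}
Choose a semistable point $\xi_0\in P(\C)$ in the domain of $\phi$. The closure of
the graph of $\phi$ is a class $\Phi\in\CH^m(P\times X)$. By \eqref{dual} it is a
morphism $\mot(P)\to\mot(X)$, and $\Phi_*(\xi-\xi_0)=\eta-x_0$.

By Lemma \ref{ntors}, the class $\xi-\xi_0$ is the boundary of an element of
$H_1(P_K,\frac1n\Z/\Z)$. Its image $\sigma\in H_1(P_K,\Q/\Z)$ satisfies
$$
\partial\sigma\,=\,\xi-\xi_0\, ,\qquad n\sigma\,=\,0\, .
$$

\medskip
\noindent
\underline{Step $2$}:\, We show that
\begin{equation}\label{div}
\Phi^*H^3(X,\Z)\,\subset\, n\,H^3(P,\Z)\, .
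\end{equation}
Let $x$ be in the left hand side, and regard it as a class on $\sN$. Put
$\Gamma=(\Z/n)^2$.

First, \emph{$x$ pulls back to zero under every morphism $B\Gamma\to\sN'$.} To see
this, consider $Y=((\A^3\setminus0)/\mu_n)^2$, with its natural map to $B\Gamma$.
We have $H^3(B\Gamma,\Z)=H^3(Y,\Z)=H^3(Y_P,\Z)$. The variety $Y$ is open in a
product $\overline Y$ of two ${\mathbb P}^1$--bundles over ${\mathbb P}^2$. By
homotopy invariance and localization for Chow groups, the pullback of $\Phi$ to
$Y_P\times X$ comes from $\CH^m(\overline Y\times X)$. So the pullback of $x$ to
$Y_P$ comes from $H^3(\overline Y,\Z)$, which is zero.

Next consider the abelian variety
$$
J\,=\,\{(L_1,\ldots,L_n)\in\Pic^0(C)^n\,\mid\,
L_1\otimes\cdots\otimes L_n\cong\sO_C\}\, .
$$
The Poincar\'e bundle, normalized at $o$, gives a family $\bigoplus L_j$ over $J$.
Let $u$ act on $J$ and on this family by permuting the factors cyclically. Let $v$
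act trivially on $J$, and on $L_j$ by the $j$--th power of a fixed primitive
$n$--th root of unity. The commutator of $u$ and $v$ is a scalar of order $n$.
Identifying $\Gamma$ with $\langle u\rangle\times\langle v\rangle$, we get a
morphism
$$
[J/\langle u\rangle]\times B\langle v\rangle\,=\,[J/\Gamma]\,\longrightarrow\,
\sN'\, .
$$
The K\"unneth component of the pullback of $x$ in
$H^1([J/\langle u\rangle],H^2(B\langle v\rangle,\Z))$ is a character
$$
\chi\,:\,\pi_1([J/\langle u\rangle])\,=\,H_1(J,\Z)\rtimes\langle u\rangle
\,\longrightarrow\,\Z/n\, .
$$
Since $1+u+\cdots+u^{n-1}$ kills $H_1(J,\Z)$, each element $(a,u)$ has order $n$.
It therefore fixes a point of the universal cover of $J$, and generates the
isotropy group of a point of $[J/\langle u\rangle]$. By the previous paragraph
$\chi(a,u)=0$. These elements generate the fundamental group, so $\chi=0$.

Write $\pi^*x=c_2(\sE)/\gamma$. The morphism $J\times B\langle v\rangle\to\sN$
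lifts to $\sM$, and the Chern roots of $\sE$ become $\lambda_j+jz$. Here $z$
generates $H^2(B\langle v\rangle,\Z)$, and the classes
$\lambda_j=c_1(L_j)\in H^1(J,\Z)\otimes H^1(C,\Z)$ have sum zero. Hence $x$ pulls
back to $-z\sum_jj\,\lambda_j/\gamma$. Identify $H_1(J,\Z)$ with the group of
$n$--tuples in $H_1(C,\Z)$ with sum zero. Then
$$
\chi(-\gamma',\gamma',0,\ldots,0)\,=\,\pm\,\gamma\cdot\gamma'\pmod n
$$
for all $\gamma'\in H_1(C,\Z)$. The intersection form is unimodular, so $\gamma$ is
divisible by $n$.

By Lemma \ref{low} we can now write $x=nx'+s\alpha$ with $x'\in H^3(P,\Z)$ and
$s\in\Z$. Restrict to the copy of $B\Gamma$ at the origin of $J$. The group
$H^3(B\Gamma,\Z)=H^2(\Gamma,\C^*)$ is cyclic of order $n$. The class $\alpha$
restricts to a generator, because the commutator of $u$ and $v$ has order $n$. As
$x$ restricts to zero, $n$ divides $s$. This proves \eqref{div}.

\medskip
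\noindent
\underline{Step $3$}:\, We correct $\sigma$ in degree two. By the projective bundle
formula,
$$
H_1((\Pi_P)_K,\Q/\Z)\,=\,H_1(\Pi_K,\Q/\Z)\,=\,K^*\otimes\Q/\Z\, ,
$$
and evaluation on the hyperplane class is the Kummer isomorphism of this group with
$H^1(K,\Q/\Z)$. The group is divisible, and $\theta$ pulls back to a nonzero
multiple of the hyperplane class. So there is an element
$\sigma'\in H_1(P_K,\Q/\Z)$, coming from $\Pi_P$, with
$\sigma'^*\theta=\sigma^*\theta$. We have $\partial\sigma'=0$, because
$H_0((\Pi_P)_K,\Z)=\Z$ is torsion-free. Also $\sigma'^*$ kills $H^3(P,\Z)$, because
$H^3(\Pi_P,\Z)=0$. Put
$$
\tau\,=\,\Phi_*(\sigma-\sigma')\, .
$$
Then $\partial\tau=\eta-x_0$ and $\tau^*=(\sigma-\sigma')^*\circ\Phi^*$.

For $q\leq2$, the map $(\sigma-\sigma')^*$ kills $H^q(P,\Z)$ by Lemma \ref{low} and
the choice of $\sigma'$. For $q=3$, it kills $\Phi^*H^3(X,\Z)$ by \eqref{div},
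since $n\sigma=0$. Finally, let $4\leq q\leq2m$ and $x\in H^q(P,\Z)$. By
Proposition \ref{key}, the class $x$ vanishes on some $P\setminus Z$ with $Z$ of
codimension at least two. By \eqref{conn}, the element $\sigma-\sigma'$ comes from
$H_1((P\setminus Z)_K,\Q/\Z)$, so it kills $x$. Statement A is proved.

\begin{proof}[Proof of Theorem \ref{mainthm}]
First let $k=\C$. By \eqref{dual}, the element $\tau$ of Statement A is a class in
the motivic cohomology group $H^{2m-1}(X_K,\Q/\Z(m))$, with Bockstein $\eta-x_0$.
Since $H^*(K,\Z)$ is torsion-free, the comparison theorem, the K\"unneth formula and
Poincar\'e duality give
\begin{align*}
H^{2m-1}_\et(X_K,\Q/\Z(m))\,&\cong\,
\bigoplus_qH^{q-1}(K,\Z)\otimes H^{2m-q}(X,\Q/\Z)\\
&\cong\,\bigoplus_q\Hom\big(H^q(X,\Z),H^{q-1}(K,\Q/\Z)\big)\, .
\end{align*}
Realization commutes with duality, so the \'etale class of $\tau$ corresponds, up
to signs, to $\tau^*$. It is therefore zero. Its Bockstein is the class of
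$\eta-x_0$ in $H^{2m}_\et(X_K,\Z(m))$, which is thus zero too.

\'Etale motivic cohomology commutes with passage to the generic fibre and with
filtered unions of fields, since this holds with rational and with finite
coefficients. So the class $\varepsilon$ of $\Delta_X-X\times x_0$, where
$\Delta_X$ is the diagonal, vanishes on $U\times X$ for some dense open
$U\subset X$.

For general $k$, all the data descend to an algebraically closed subfield
$k_0\subset k$ that embeds in $\C$; write $X_0$ for the model of $X$. By the case
just treated, there are a smooth $k_0$--variety $T$ and a dense open subset
$U'\subset T\times X_0$ such that $\varepsilon$ vanishes on $U'\times X_0$.
Restrict to a general point of $T(k_0)$ and extend scalars to $k$. This gives the
required open subset $U$ over $k$.

Finally, let $F/k$ be any extension. The group $\CH_0(X_F)$ is generated by closed
points $y$ of $U_F$. Pulling back $\varepsilon$ along $y\to U$ shows that, over the
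residue field $F(y)$, the tautological point and $x_0$ have the same \'etale class.
By transfer, $y$ and $[F(y):F]\,x_0$ have the same class in
$H^{2m}_\et(X_F,\Z(m))$. So all zero-cycles of degree zero have class zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\'Etale motivic cohomology has products and proper direct images, which satisfy the
projection formula \cite{CD}. Given $x\in H^q_\et(X_F,A(w))$, extend scalars to
$F(X)$, multiply by the class of $\eta-x_0$, and take the direct image to the
point. The result is $x(\eta)-x(x_0)$, and it is zero by Theorem \ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
The assertion is clear for $q\leq1$.Let $q\geq2$, and let $x\in H^q(X,\Z)$ become torsion on $Y=X\setminus Z$, where
$Z$ has codimension at least two. Then $x\vert_Y$ is the Bockstein of some
$y\in H^{q-1}(Y,\Q/\Z)$. Choose $x_0\in Y$. By \eqref{conn}, the element $\tau$ of
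Statement A lifts to $\tau'\in H_1(Y_K,\Q/\Z)$, and $\partial\tau'=\eta-x_0$.

Spread out $\tau'$ over a small open subset $U\subset Y$, and represent the integral
cochains of $Y$ and $U$ by bounded complexes of finitely generated free groups. The
realization of $\tau'$ lifts to a map $\psi$ of degree $-1$ on rational cochains,
such that ${\rm d}\psi+\psi\,{\rm d}$ is integral and represents
$\pm(\eta^*-x_0^*)$. Let $\tilde y$ be a rational cochain lifting $y$, so that
${\rm d}\tilde y$ is integral and represents $x\vert_Y$. Evaluating
${\rm d}\psi+\psi\,{\rm d}$ on $\tilde y$ and reducing modulo $\Z$, we get
$$
\eta^*y-x_0^*y\,=\,\pm\,\tau^*x\,=\,0\,\in\, H^{q-1}(K,\Q/\Z)\, .
$$
As $x_0^*y=0$, Lemma \ref{bock} shows that $x\in N^2H^q(X,\Z)$.
\end{proof}

\begin{rmk}\label{quiver}
The only property of the smooth proper unirational variety $X$ used above is
\eqref{star}, for $c$ as large as required. This property is a stable birational
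invariant, since $P$ may be replaced by $P\times\A^l$. It also holds for a smooth
proper model $X$ of the space of pairs of $n\times n$ matrices up to conjugation.
Indeed, replace $P$ by the total space of $\sE nd(V)^{\oplus2}$, which has an
evident rational map to $X$. The generic point of $X$ carries a $\PGL_n$--torsor and
two elements of the associated algebra. The torsor defines a form of
$\sO_C^{\oplus n}$ in $\sN(K)$, which together with the two elements gives the point
$\xi$. Hence Theorems \ref{mainthm} and \ref{betti} and Corollary \ref{cor} hold for
these varieties. By \cite[Theorem 3]{LS}, a quiver moduli space containing a stable
representation is stably birational to one of them. So the same results hold for
the resolved quiver moduli spaces of \cite{BPT}.
\end{rmk}

\end{document}
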